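\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\ol}{\overline}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inter}{\operatorname{int}}

\begin{document}

\title[Uniqueness under a discontinuous gradient constraint]
{A short proof of uniqueness for the infinity Laplacian with a
discontinuous gradient constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Om\subset\Rn$ be a bounded domain, $D\subset\Om$ and
$f\in C(\partial\Om)$. Juutinen, Parviainen and Rossi showed that the
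problem
\[
\begin{cases}
\min\{\Delta_\infty u,\abs{Du}-\chi_D\}=0&\text{in $\Om$}\\
u=f&\text{on $\partial\Om$}
\end{cases}
\]
has a viscosity solution, and only one when
$\ol{\inter D}=\ol D$. We give a short proof of this theorem directly from
the definition of a viscosity solution. The same proof works if $\chi_D$
is replaced by any bounded $g\ge0$ whose semicontinuous envelopes satisfy
$(g_*)^*=g^*$, and in particular by any bounded continuous $g\ge 0$.
When this condition fails, uniqueness fails in some ball.
\end{abstract}

\maketitle

\section{Introduction}

The infinity Laplace operator
\[
\Delta_\infty u=D^2u\,Du\cdot Du
\]
goes back to Aronsson's work \cite{A} on optimal Lipschitz extensions.
Jensen \cite{J} proved that viscosity solutions of $\Delta_\infty u=0$ are
determined by their boundary values, and Peres, Schramm, Sheffield and
Wilson \cite{PSSW} later obtained these solutions from tug-of-war games.

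This note concerns the gradient constraint problem
\begin{equation}\label{bvp}
\begin{cases}
\min\{\Delta_\infty u,\abs{Du}-g\}=0&\text{in $\Om$}\\
u=f&\text{on $\partial\Om$},
\end{cases}
\end{equation}
where $\Om\subset\Rn$ is a bounded domain, $f$ is continuous, and $g\ge0$
is bounded. Constant constraints $g$ were an auxiliary tool in \cite{J}.
Juutinen, Parviainen and Rossi \cite{JPR} studied the case in which
$g=\chi_D$ is the characteristic function of a set $D\subset\Om$. It arises
in the limit $p\to\infty$ of $p$-Poisson equations, and from a tug-of-war
game in which turns can be sold. Their main result
\cite[Theorem 4.1]{JPR} is that the problem has exactly one solution if
$\ol{\inter D}=\ol D$.

The proof in \cite{JPR} identifies the solution in terms of the solutions
for $g\equiv0$ and $g\equiv1$. It draws on Jensen's comparison theorems for
these two equations, on the patching lemma of Crandall, Gunnarsson and Wang
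\cite{CGW}, and on the differentiability theorem of Evans and Smart
\cite{ES}. It then follows a chain of points of increasing slope for a
sup-convolution of the solution. Existence comes from $p$-Laplace
approximation. Blanc, da Silva and Rossi \cite{BSR} adapted this scheme to a
free boundary problem. We know of no other proof of the theorem.

We prove a comparison principle directly and use none of these tools. In
particular, Jensen's two theorems are special cases of the result and not
ingredients of the proof. Our model is the proof of Armstrong and Smart
\cite{AS} for $g\equiv0$, which replaces a subsolution $u$ and a
supersolution $v$ by
\[
u^\eps(x)=\max_{\ol B_\eps(x)}u
\qquad\text{and}\qquad
v_\eps(x)=\min_{\ol B_\eps(x)}v .
\]
These functions satisfy finite difference inequalities, which are compared
by an argument of Le Gruyer and Archer \cite{LA,L}; see also \cite{ACJS}.
The inequalities that correspond to \eqref{bvp} have the form of the dynamic
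programming principle in \cite[Section 5]{JPR}.

The obstacle to this approach is that the inequality for $v_\eps$ at $x$
involves the \emph{largest} value of $g$ in $B_{2\eps}(x)$, whereas the
equation only bounds the slope of $u$ from below by the lower envelope
$g_*$. Our one new step is to use two different radii. If $r\gg\eps$, then
the slope of $u^r$ at $x$ dominates $g_*$ on the whole of $B_{2\eps}(x)$, up
to the factor $1-4\eps/r$; see Lemma \ref{lem:key}. Multiplying $v$ by this
factor, as is customary for eikonal equations \cite{I2}, makes the two
inequalities match. The discontinuities and the zeros of $g$ then need no
separate treatment.

As a result, comparison holds for every bounded $g\ge0$ with
$(g_*)^*=g^*$; see Theorem \ref{thm:comparison}. For $g=\chi_D$ this is
the condition $\ol{\inter D}=\ol D$, so we recover both the main theorem and
the comparison principle \cite[Theorem 4.5]{JPR}. The condition also holds
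for continuous $g\ge0$. The general case $g\ge0$ is described as open in
\cite{JPR}, and we have not found it settled elsewhere.
Proposition \ref{prop:sharp} shows that the condition is necessary for
uniqueness in all subdomains. We neither use nor reprove the description of
the solution in \cite[Theorem 4.2]{JPR}. Existence is obtained by Perron's
method. All proofs are given in full, and references are for attribution
only.

\tableofcontents

\section{Preliminaries}

\subsection{Viscosity solutions}

Throughout, $\Om\subset\Rn$ is a bounded domain and
$g\colon\Om\to[0,\infty)$ is bounded. We write $B_t(x)$ and $\ol B_t(x)$ for
open and closed balls, with $\ol B_0(x)=\{x\}$. The lower and upper
semicontinuous envelopes of $g$ are
\[
g_*(x)=\lim_{t\downarrow0}\,\inf_{B_t(x)}g,\qquad
g^*(x)=\lim_{t\downarrow0}\,\sup_{B_t(x)}g .
\]

\begin{definition}\label{def:visc}
An upper semicontinuous function $u\colon\Om\to\R$ is a \emph{subsolution}
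if
\[
\Delta_\infty\vp(x)\ge0\quad\text{and}\quad\abs{D\vp(x)}\ge g_*(x)
\]
whenever $\vp$ is $C^2$ near $x\in\Om$ and $u-\vp$ has a local maximum at
$x$. A lower semicontinuous function $v\colon\Om\to\R$ is a
\emph{supersolution} if
\[
\Delta_\infty\phi(x)\le0\quad\text{or}\quad\abs{D\phi(x)}\le g^*(x)
\]
whenever $\phi$ is $C^2$ near $x\in\Om$ and $v-\phi$ has a local minimum at
$x$. A \emph{solution} to \eqref{bvp} is a function in $C(\ol\Om)$ that
is a subsolution and a supersolution in $\Om$ and equals $f$ on
$\partial\Om$.
\end{definition}

One may equivalently require strict extrema and test functions in
$C^2(\Om)$: add $\pm\abs{y-x}^4$ to the test function and cut it off. Since
$(\chi_D)_*=\chi_{\inter D}$ and $(\chi_D)^*=\chi_{\ol D}$ in $\Om$, for
$g=\chi_D$ this is the notion used in \cite[Definition 2.1]{JPR}.

A $C^2$ function that satisfies the inequalities pointwise is a subsolution
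or a supersolution, respectively. For a radial function
$\phi(y)=\psi(\abs{y-z})$ and $y\ne z$ we have
\begin{equation}\label{eq:radial}
\abs{D\phi}=\abs{\psi'},\qquad \Delta_\infty\phi=(\psi')^2\psi''.
\end{equation}

\subsection{Cones and maxima over balls}

For $g\equiv0$, the three lemmas below are standard. Comparison with cones
comes from \cite{J,CEG}, and the convexity in Lemma \ref{lem:sub} can be
found in \cite[Lemma 4.1]{C}.

\begin{lemma}\label{lem:cones}
Let $W\subset\Om$ be open, $z\in\Rn\setminus W$, $c\in\R$ and $k\ge0$.
\begin{enumerate}[\rm(i)]
\item Let $v$ be lower semicontinuous on $\ol W$ and a supersolution in $W$,
and let $k\ge\sup_W g$. If $v(y)\ge c-k\abs{y-z}$ on $\partial W$, then the
same holds in $W$.
\item Let $u$ be upper semicontinuous on $\ol W$ and a subsolution in $W$.
If $u(y)\le c+k\abs{y-z}$ on $\partial W$, then the same holds in $W$.
\end{enumerate}
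\end{lemma}

\begin{proof}
For $\delta>0$, let $\phi(y)=c-k\abs{y-z}-\delta\abs{y-z}^{1/2}$. By
\eqref{eq:radial}, $\Delta_\infty\phi>0$ and $\abs{D\phi}>k\ge g^*$ in $W$.
Hence $v-\phi$ has no local minimum in $W$. Its minimum over $\ol W$ is
therefore attained on $\partial W$, where $v-\phi\ge0$. Letting
$\delta\to0$ gives (i). Part (ii) follows because $-u$ is a supersolution
for the constraint $g\equiv0$.
\end{proof}

For $u$ upper and $v$ lower semicontinuous, and for $t\ge 0$, we write
\[
u^t(x)=\max_{\ol B_t(x)}u,\qquad v_t(x)=\min_{\ol B_t(x)}v .
\]

\begin{lemma}\label{lem:sub}
Let $u$ be a subsolution and $\ol B_R(x)\subset\Om$. Then $t\mapsto u^t(x)$
is convex on $[0,R]$, and
\begin{equation}\label{eq:growth}
u^t(x)-u^s(x)\ge(t-s)\,g_*(x)\qquad\text{for $0\le s<t\le R$}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $0\le s<t\le R$ and let $k=(u^t(x)-u^s(x))/(t-s)\ge0$. The inequality
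$u(y)\le u^s(x)+k(\abs{y-x}-s)$ holds on the boundary of the annulus
$\{s<\abs{y-x}<t\}$, and hence inside it by Lemma \ref{lem:cones}(ii). Thus
$u^\tau(x)\le u^s(x)+k(\tau-s)$ for $s\le\tau\le t$, which proves convexity.

For \eqref{eq:growth} we may assume that $g_*(x)>0$. Let
$0<\ell<g_*(x)$, and choose $\rho\in(0,t]$ such that $g_*>\ell$ in
$B_\rho(x)$. For $\delta>0$, the smooth function
$\vp(y)=\ell(\abs{y-x}^2+\delta^2)^{1/2}$ satisfies $\abs{D\vp}<\ell$. Hence
the maximum of $u-\vp$ over $\ol B_\rho(x)$ is attained on
$\partial B_\rho(x)$, and so $u(x)-\ell\delta\le u^\rho(x)-\ell\rho$. Letting
$\delta\to0$ and using convexity, we get
\[
\ell\le\frac{u^\rho(x)-u(x)}{\rho}\le\frac{u^t(x)-u^s(x)}{t-s}.
\]
Now let $\ell\uparrow g_*(x)$.
\end{proof}

\begin{lemma}\label{lem:super}
Let $v$ be a supersolution, $\eps>0$ and $\ol B_{2\eps}(x)\subset\Om$. Then
\[
v(x)-v_\eps(x)\le
\max\Big\{v_\eps(x)-v_{2\eps}(x),\ \eps\sup_{B_{2\eps}(x)}g\Big\}.
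\]
\end{lemma}

\begin{proof}
Let $k$ be the larger of the numbers $(v(x)-v_{2\eps}(x))/(2\eps)$ and
$\sup_{B_{2\eps}(x)}g$. Lemma \ref{lem:cones}(i) gives
$v(y)\ge v(x)-k\abs{y-x}$ in $B_{2\eps}(x)\setminus\{x\}$, and hence
$v(x)-v_\eps(x)\le k\eps$. If $k$ is the second number, we are done. If it
is the first, this inequality rearranges to
$v(x)-v_\eps(x)\le v_\eps(x)-v_{2\eps}(x)$.
\end{proof}

\section{Existence of solutions. Perron's method}

No regularity of $g$ or $\partial\Om$ is needed for existence. The argument
is Ishii's version of Perron's method \cite{I1}, with cones as barriers.

\begin{theorem}\label{thm:existence}
Problem \eqref{bvp} has a solution for every $f\in C(\partial\Om)$ and every
bounded $g\ge0$.
\end{theorem}

\begin{proof}
Let $\mathcal S$ be the family of upper semicontinuous
$w\colon\ol\Om\to\R$ that are subsolutions in $\Om$ and satisfy $w\le f$ on
$\partial\Om$. Set $u=\sup_{w\in\mathcal S}w$.

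Given $z\in\partial\Om$ and $\eta>0$, choose $L\ge\sup_\Om g$ such that
\begin{equation}\label{eq:barrier}
f(z)-\eta-L\abs{y-z}\le f(y)\le f(z)+\eta+L\abs{y-z}
\qquad\text{for $y\in\partial\Om$}.
\end{equation}
The cone on the left belongs to $\mathcal S$ by \eqref{eq:radial}. The cone
on the right lies above every $w\in\mathcal S$ by
Lemma \ref{lem:cones}(ii). So $u$ lies between these cones in $\ol\Om$. It
follows that $u$ is bounded, $u(z)=f(z)$, and $u$ is continuous at $z$.

Next, let $\ol B_R(x)\subset\Om$ and $\lambda=\abs{y-x}/R\le1$. The
convexity in Lemma \ref{lem:sub} gives
$w(y)\le(1-\lambda)w(x)+\lambda\sup u$ for all $w\in\mathcal S$. Taking the
supremum over $w$, we find that
$u(y)-u(x)\le(\sup u-\inf u)\abs{y-x}/R$. Thus $u$ is locally Lipschitz in
$\Om$, and $u\in C(\ol\Om)$.

To see that $u$ is a subsolution, suppose that $u-\vp$ has a strict maximum
over $\ol B_\rho(x)\subset\Om$ at $x$. Choose $w_j\in\mathcal S$ with
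$w_j(x)\to u(x)$, and let $x_j$ maximize $w_j-\vp$ over $\ol B_\rho(x)$. Then
\[
(u-\vp)(x_j)\ge(w_j-\vp)(x_j)\ge(w_j-\vp)(x)\to(u-\vp)(x),
\]
so $x_j\to x$. For large $j$ we thus have $\Delta_\infty\vp(x_j)\ge0$ and
$\abs{D\vp(x_j)}\ge g_*(x_j)$. Both inequalities pass to the limit, since
$g_*$ is lower semicontinuous.

Finally, suppose that $u$ is not a supersolution. Then there are $x\in\Om$
and $\phi$ such that $u-\phi$ has a strict local minimum $0$ at $x$, while
$\Delta_\infty\phi>0$ and $\abs{D\phi}>g^*$ at $x$. As $g^*$ is upper
semicontinuous, these two inequalities hold in a small ball $B$ centered at
$x$, with $\ol B\subset\Om$ and $u>\phi$ on $\partial B$. Take $\delta>0$
such that $u>\phi+\delta$ on $\partial B$. Let $w=\max\{u,\phi+\delta\}$ in
$B$ and $w=u$ elsewhere. The maximum of two subsolutions is a subsolution,
and $w=u$ near $\partial B$, so $w\in\mathcal S$. But $w(x)>u(x)$, a
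contradiction.
\end{proof}

\section{Uniqueness and comparison}

We now come to the theorem of Juutinen, Parviainen and Rossi.

\begin{theorem}\label{thm:main}
Let $D\subset\Om$ satisfy $\ol{\inter D}=\ol D$, and let $g=\chi_D$. Then
\eqref{bvp} has exactly one solution for every $f\in C(\partial\Om)$.
\end{theorem}

We derive it from a comparison principle under the assumption
\begin{equation}\label{eq:H}
(g_*)^*=g^*\quad\text{in $\Om$}.
\end{equation}
This assumption is used only through its consequence
\begin{equation}\label{eq:H2}
\sup_B g=\sup_B g_*\qquad\text{for every open ball $B\subset\Om$},
\end{equation}
which holds because $g_*(y)\le g(y)\le(g_*)^*(y)\le\sup_Bg_*$ for $y\in B$.
For $g=\chi_D$, it says that an open ball that meets $D$ also meets
$\inter D$.

\begin{theorem}\label{thm:comparison}
Assume \eqref{eq:H}. Let $u\colon\ol\Om\to\R$ be upper semicontinuous and a
subsolution in $\Om$, and let $v\colon\ol\Om\to\R$ be lower semicontinuous
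and a supersolution in $\Om$. Then
\[
\max_{\ol\Om}(u-v)=\max_{\partial\Om}(u-v).
\]
In particular, \eqref{bvp} has at most one solution.
\end{theorem}

The key is the following lower bound, in which $g$ enters through the same
supremum as in Lemma \ref{lem:super}.

\begin{lemma}\label{lem:key}
Assume \eqref{eq:H}. Let $u$ be a subsolution, $0<4\eps<r$ and
$\ol B_{r+\eps}(x)\subset\Om$. Then
\[
u^{r+\eps}(x)-u^r(x)\ge
\Big(1-\frac{4\eps}{r}\Big)\,\eps\sup_{B_{2\eps}(x)}g .
\]
\end{lemma}

\begin{proof}
Let $y\in B_{2\eps}(x)$. Then $\ol B_{r-2\eps}(y)\subset\ol B_r(x)$ and
$x\in\ol B_{2\eps}(y)$. Using convexity at $x$, these two inclusions, and
\eqref{eq:growth} at $y$, in that order, we obtain
\[
\begin{split}
\frac r\eps\big(u^{r+\eps}(x)-u^r(x)\big)
&\ge u^r(x)-u(x)\\
&\ge u^{r-2\eps}(y)-u^{2\eps}(y)\ge(r-4\eps)\,g_*(y).
\end{split}
\]
Take the supremum over $y$ and apply \eqref{eq:H2}.
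\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
Let $0<r<1$ and $\eps=r^2/4$, so that $1-4\eps/r=1-r$. On $\ol\Om$ define
\[
U=u^r,\qquad V=(1-r)\,v_\eps,
\]
where the balls in the definitions of $u^r$ and $v_\eps$ are intersected
with $\ol\Om$. By compactness, $U$ and $-V$ are upper semicontinuous. Hence
the set $E$ of points where $U-V$ attains its maximum is non-empty and
compact. So is the set $F\subset E$ of points where $U$ attains its maximum
over $E$.

We claim that some point of $F$ lies within distance $2r$ of $\partial\Om$.
Suppose not, and let $x$ be any point of $F$. Write
\[
K=\ol B_\eps(x),\qquad a=u^{r+\eps}(x)-u^r(x)=\max_K U-U(x)\ge0 .
\]
For $y\in K$ we have $U(y)\ge u^{r-\eps}(x)$. Since $x\in E$ and
$t\mapsto u^t(x)$ is convex, it follows that
\begin{equation}\label{eq:down}
V(x)-V(y)\le U(x)-U(y)\le u^r(x)-u^{r-\eps}(x)\le a
\qquad\text{for $y\in K$}.
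\end{equation}
As $\min_K v_\eps=v_{2\eps}(x)$, this gives the first of the inequalities
\[
(1-r)\big(v_\eps(x)-v_{2\eps}(x)\big)\le a,\qquad
(1-r)\,\eps\sup_{B_{2\eps}(x)}g\le a .
\]
The second is Lemma \ref{lem:key}. Since $v_\eps\le v(x)$ on $K$,
Lemma \ref{lem:super} now yields
\[
V(y)-V(x)\le(1-r)\big(v(x)-v_\eps(x)\big)\le a\qquad\text{for $y\in K$}.
\]
Consequently,
\begin{equation}\label{eq:propagate}
\text{every $y\in K$ with $U(y)=U(x)+a$ belongs to $E$.}
\end{equation}
Such a point $y$ exists by the definition of $a$. Because $x$ maximizes $U$
over $E$, we must have $a=0$. Then $U\le U(x)$ on $K$ by the definition of
$a$, and $U\ge U(x)$ on $K$ by \eqref{eq:down}. Thus $U$ is constant on $K$,
and \eqref{eq:propagate} shows that $K\subset F$. Since $x\in F$ was
arbitrary, the non-empty compact set $F$ is open in $\Rn$. This is
impossible, and the claim follows.

Pick $x_r\in F$ with $\dist(x_r,\partial\Om)\le2r$. There are
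$y_r,z_r\in\ol B_r(x_r)\cap\ol\Om$ such that, for all $x\in\ol\Om$,
\[
u(x)-(1-r)v(x)\le U(x)-V(x)\le U(x_r)-V(x_r)=u(y_r)-(1-r)v(z_r).
\]
Along a sequence $r\to0$, the points $y_r$ and $z_r$ converge to a common
limit $x_0\in\partial\Om$. By semicontinuity,
$u(x)-v(x)\le u(x_0)-v(x_0)$ for all $x\in\ol\Om$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $g=\chi_D$ we have $(g_*)^*=\chi_{\ol{\inter D}}=\chi_{\ol D}=g^*$ in
$\Om$. Existence follows from Theorem \ref{thm:existence}, and uniqueness
from Theorem \ref{thm:comparison}.
\end{proof}

\subsection{Non-uniqueness}

For a particular domain and particular boundary values, the solution can be
unique even though \eqref{eq:H} fails; see \cite[Section 4.1]{JPR}.
However, \eqref{eq:H} is exactly what is needed for uniqueness in every
subdomain. This is shown by the cones that appear in \cite[Section 4]{JPR}
in the case where $D$ is a single point.

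\begin{proposition}\label{prop:sharp}
If \eqref{eq:H} fails, then there is a ball $B\subset\Om$ in which problem
\eqref{bvp} with $f\equiv0$ has infinitely many solutions.
\end{proposition}

\begin{proof}
We always have $(g_*)^*\le g^*$, so there are $x_0\in\Om$ and $\ell>0$ with
$(g_*)^*(x_0)<\ell<g^*(x_0)$. Choose $B=B_\rho(x_0)\subset\Om$ such that
$g_*\le\ell$ in $B$. For $\ell\le k\le g^*(x_0)$, let
\[
u(x)=k(\abs{x-x_0}-\rho).
\]
In $B\setminus\{x_0\}$, this function is smooth, $\Delta_\infty u=0$ and
$\abs{Du}=k\ge g_*$. At $x_0$, no $C^2$ function touches $u$ from above, and
any $\phi$ touching it from below satisfies
$\abs{D\phi(x_0)}\le k\le g^*(x_0)$. Hence $u$ is a solution for each
such $k$.
\end{proof}

\end{document}
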